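\documentclass[a4paper,11pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[margin=1in]{geometry}

\newtheorem{thm}{Theorem}[section]
\newtheorem{prop}[thm]{Proposition}
\newtheorem{lemma}[thm]{Lemma}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\FF}{\mathbb{F}_2}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\Gm}{\mathbb{G}_m}
\newcommand{\cO}{\mathcal{O}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cV}{\mathcal{V}}
\newcommand{\cHom}{\mathcal{H}om}
\DeclareMathOperator{\Hom}{Hom}
\DeclareMathOperator{\Ext}{Ext}
\DeclareMathOperator{\Pic}{Pic}
\DeclareMathOperator{\rk}{rk}
\DeclareMathOperator{\id}{id}
\DeclareMathOperator{\KR}{KR}
\DeclareMathOperator{\KU}{KU}

\title{Maximal real moduli spaces from diagonals}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}

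\begin{abstract}
A real variety is maximal when its real locus and its complex locus have the same total $\FF$-Betti number. We give short proofs of the theorems of Fu, and of Brugall\'e--Schaffhauser in the case of vector bundles, on the maximality of:
\begin{itemize}
\item moduli spaces of vector bundles, parabolic bundles and Higgs bundles of coprime rank and degree on a maximal curve;
\item Hilbert schemes of points on a maximal surface with connected real locus and $H^1(-,\FF)=0$;
\item moduli spaces of sheaves on a K-maximal Poisson surface, such as the projective plane.
\end{itemize}
The earlier proofs start from theorems on the generators, Betti numbers or torsion of the cohomology of these moduli spaces. The proofs below use no such theorem. In each case we look only at the class of the diagonal.
\end{abstract}

\maketitle
\tableofcontents

\section{Introduction}

\subsection{Background}
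Let $X$ be a smooth variety over $\R$, identified with its manifold of complex points, and let $\sigma$ be complex conjugation on $X$. Write $b_*$ for the sum of the $\FF$-Betti numbers. The Smith--Thom inequality reads
\[b_*(X(\R))\leq b_*(X),\]
and $X$ is \emph{maximal} when the two sides agree. Brugall\'e and Schaffhauser \cite{BS} found that moduli spaces of vector bundles inherit maximality from the underlying curve. Fu \cite{Fu} showed that the same happens for several other moduli constructions.

\subsection{Results}
We reprove the main results of \cite{Fu}, which we group into two statements. Every moduli space carries its natural real structure.

\begin{thm}[{\cite{BS}; \cite[Theorems 5.3, 6.3, Corollary 5.5]{Fu}}]\label{thm:curves}
Let $C$ be a smooth projective real curve of genus $g\geq2$, and let $n>0$ and $d$ be coprime. If $C$ is maximal, then so are:
\begin{enumerate}
\item[(i)] the moduli space $M_C(n,d)$ of stable vector bundles of rank $n$ and degree $d$;
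\item[(ii)] the moduli spaces of stable parabolic bundles of rank $n$ and degree $d$, with real parabolic points, generic weights and any flag type;
\item[(iii)] the moduli space $H_C(n,d)$ of stable Higgs bundles of rank $n$ and degree $d$.
\end{enumerate}
Conversely, if $C(\R)\neq\emptyset$ and one of $M_C(n,d)$, $H_C(n,d)$ is maximal, then $C$ is maximal.
\end{thm}

A surface $S$ is \emph{Poisson} if $H^0(S,-K_S)\neq0$. Following \cite{Fu}, a real surface is \emph{K-maximal} if the forgetful maps $\KR^i(S)\to\KU^i(S)$, from Atiyah's Real K-theory \cite{AtKR} to complex topological K-theory, are onto for $i=0,1$.

\begin{thm}[{\cite[Theorems 8.1, 10.1, 9.1]{Fu}}]\label{thm:surfaces}
Let $S$ be a smooth projective real surface.
\begin{enumerate}
\item[(i)] If $S$ is maximal, $S(\R)$ is connected and $H^1(S,\FF)=0$, then all the Hilbert schemes $S^{[n]}$ are maximal.
\item[(ii)] Suppose that $S$ is Poisson, and that it is K-maximal or satisfies the hypotheses of \textup{(i)}. Let $v\in\KU^0(S)$ be primitive of positive rank, and let $h$ be a real polarization for which all Gieseker semistable sheaves of class $v$ are stable. Then their moduli space $M_h(S,v)$ is defined over $\R$ and is maximal.
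\item[(iii)] If $r>0$ and $\gcd\bigl(r,c_1,\frac{c_1(c_1+1)}2-c_2\bigr)=1$, then the moduli space of stable sheaves on $\PP^2$ with rank $r$ and Chern classes $c_1,c_2$ is maximal.
\end{enumerate}
\end{thm}

The separate results of \cite{Fu} on Hilbert squares and cubes in higher dimension, and on cubic hypersurfaces, are not revisited here.

\subsection{Method and earlier work}
As in \cite{Fu}, we use the fact that a variety is maximal when all its cohomology classes lift to equivariant cohomology. Fu checks this on ring generators, supplied in the various cases by Atiyah--Bott \cite{AB}, Markman \cite{Ma}, Li--Qin \cite{LQ} and Ellingsrud--Str{\o}mme \cite{ES}. He also needs the absence of $2$-torsion, which for Higgs bundles and Hilbert schemes is a further theorem. Baird \cite{Ba} has since derived Theorem \ref{thm:curves}(iii) from the formulas of Schiffmann, Mellit and Fedorov--Soibelman--Soibelman, again together with torsion-freeness. The arguments of \cite{BS,Ba} give the individual real Betti numbers, which ours do not. A converse to Theorem \ref{thm:surfaces}(i) is proved in \cite{BFGK}.

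We replace these inputs by three observations.
\begin{itemize}
\item A generic homomorphism from the twisted universal bundle to $\cO^{\oplus n}$ makes $M_C(n,d)$ a retract of a Zariski open subset of a maximal Quot scheme. Any projective retract of this kind is maximal. The same argument treats parabolic bundles, without wall-crossing.
\item The maximality of the non-compact space $H_C(n,d)$ reduces to that of its compact $\Gm$-fixed locus. The diagonal class of that locus is pulled back, in the first variable, from Quot schemes of the same kind.
\item The hypotheses of Theorem \ref{thm:surfaces} force $p_g=q=0$. This kills the relevant $\Ext^2$ groups, and one application of Porteous' formula covers all three cases. Nakajima operators and odd Chern classes are not needed.
\end{itemize}

The tools are old. Writing the diagonal of a moduli space as a Chern class is the idea of Ellingsrud--Str{\o}mme \cite{ES}, developed in \cite{Be,KW,Ma}; Proposition \ref{prop:surface} is a real, $2$-local version of Markman's argument. The study of bundles through Quot schemes and their torus actions comes from Bifet--Ghione--Letizia \cite{BGL}; see also \cite{dB,HPL}. Fu \cite[\S 11.4]{Fu} announces a theorem of Hoskins and Pepin Lehalleur on the integral motive of $M_C(n,d)$. We have not seen its proof, which may overlap with Section \ref{sec:bundles}. Proposition \ref{prop:torus} and its proof go back to Duistermaat \cite{Du}, whose result is also used in \cite{Ba}. We prove the versions of these tools that we need.

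\subsection{Structure of the paper}
\begin{itemize}
\item Section \ref{sec:prelim} recalls Smith theory and gives the diagonal criterion.
\item Section \ref{sec:operations} treats retracts and torus actions.
\item Sections \ref{sec:bundles} and \ref{sec:higgs} prove Theorem \ref{thm:curves}.
\item Sections \ref{sec:hilb} and \ref{sec:poisson} prove Theorem \ref{thm:surfaces}. They depend only on Section \ref{sec:prelim}.
\end{itemize}

\section{Preliminaries}\label{sec:prelim}
Varieties are smooth and quasi-projective. The curve $C$ and the surface $S$ are connected; other varieties need not be. The word \emph{real} means defined over $\R$. Cohomology, cycle classes and Chern classes have coefficients in $\FF$ unless we indicate otherwise. Obvious pullbacks are omitted from the notation.

\subsection{Maximality}
For a manifold $X$ with a smooth action of $G=\{1,\sigma\}$, put
\[L(X):=\operatorname{Im}\bigl(H^*_G(X)\to H^*(X)\bigr).\]
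We use the following textbook result \cite[Chapter III, Proposition 4.16]{tD}.

\begin{thm}[Smith theory]\label{thm:smith}
If $b_*(X)$ is finite, then $b_*(X^G)\leq b_*(X)$, with equality if and only if $L(X)=H^*(X)$.
\end{thm}

For a real variety $X$ we have three standard facts.
\begin{enumerate}
\item[(L1)] $L(X)$ is a graded subring of $H^*(X)^G$, and pullback by real morphisms preserves $L$. In particular, products of maximal varieties are maximal.
\item[(L2)] The Chern classes of a real vector bundle, or of an element of $\KR^0(X)$, lie in $L(X)$. Indeed, they are Stiefel--Whitney classes of the underlying bundle of $\R$-vector spaces, which is $G$-equivariant and so extends to the Borel construction.
\item[(L3)] If $X$ is connected and $X(\R)\neq\emptyset$, then $H^1(X)^G\subset L(X)$. Indeed, a fixed point makes $H^2(BG)\to H^2_G(X)$ injective, so the differential $H^1(X)^G\to H^2(BG)$ of the Leray--Serre spectral sequence vanishes.
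\end{enumerate}

\subsection{The diagonal}
Let $M$ be a real projective variety and $\Delta\subset M\times M$ its diagonal.

\begin{lemma}[Diagonal criterion]\label{lem:diag}
If $[\Delta]\in L(M)\otimes H^*(M)$, then $M$ is maximal. This holds in particular if $[\Delta]=(s\times\id)^*\gamma$, where $s\colon M\to Y$ is a real morphism to a maximal variety and $\gamma\in H^*(Y\times M)$.
\end{lemma}
\begin{proof}
Write $[\Delta]=\sum a_i\otimes b_i$ with $a_i\in L(M)$. The diagonal acts as the identity correspondence, so every class $\alpha$ equals $\sum(\int_M\alpha b_i)\,a_i$ and lies in $L(M)$. The second assertion follows from the K\"unneth formula and (L1).
\end{proof}

For a perfect complex $R$, let $R_z$ denote its derived fiber at a complex point $z$.

\begin{lemma}[Porteous' formula, cf.\ \cite{ES}]\label{lem:porteous}
Let $M$ have pure dimension $m$, and let $R$ be a perfect complex of rank $1-m$ on $M\times M$. Assume that:
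\begin{enumerate}
\item[(a)] $H^i(R_z)=0$ for all $z$ and all $i\neq0,1$;
\item[(b)] $\dim H^0(R_z)=1$ for $z\in\Delta$;
\item[(c)] a morphism $f\colon T\to M\times M$ from an affine $\C$-scheme of finite type factors through $\Delta$ whenever some element of $H^0(T,\mathbf{L}f^*R)$ is nonzero in every fiber.
\end{enumerate}
Then $[\Delta]=c_m(-R)$.
\end{lemma}
\begin{proof}
By (a), $R$ is represented by a map of vector bundles $u\colon K^0\to K^1$, of ranks $r$ and $r+m-1$. In the bundle of lines $\PP(K^0)$, let $Z$ be the zero scheme of the induced map $\cO(-1)\to K^1$. By (c), applied locally on $Z$, the scheme $Z$ lies over $\Delta$. By (b), $u|_\Delta$ has constant rank and one-dimensional kernel, so $Z\to\Delta$ is an isomorphism. Thus $Z$ has codimension $r+m-1$, and $[Z]=c_{r+m-1}(K^1\otimes\cO(1))$. The push-forward of $\sum_j c_1(\cO(1))^j$ to $M\times M$ is $c(K^0)^{-1}$. Hence $[\Delta]=c_m(K^1-K^0)$.
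\end{proof}

In our applications, $R$ computes homomorphisms between stable objects with the same numerical invariants. Then (b) says that stable objects are simple. For (c), a homomorphism between two flat families of such objects that is nonzero on each fiber is an isomorphism on each fiber, hence an isomorphism. The two classifying maps $T\to M$ therefore agree.

\subsection{Universal families}\label{sub:universal}
We take for granted the construction and deformation theory of the moduli spaces \cite{HL,MS,Ni}. Suppose that there is a virtual real vector bundle $y$ on the curve or surface with $\chi(E\otimes y)=1$ for the objects $E$ being classified. Scalars then act with weight one on the line $\lambda(E):=\det \mathbf{R}\Gamma(E\otimes y)$. So the tautological family in the GIT construction, tensored with $\lambda^{-1}$, descends to the moduli space of stable objects \cite[\S4.6]{HL}. This construction takes place over $\R$, and gives a real universal family with a real trivialization of $\lambda$. Two families with trivialized $\lambda$ and the same classifying map are related by a unique isomorphism respecting the trivializations.

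On a curve with a real point $x$, we take $y=a[\cO_x]+b[\cO_C]$ with $an+b(d+n(1-g))=1$.

\section{Two operations preserving maximality}\label{sec:operations}

\subsection{Retracts}
\begin{prop}\label{prop:retract}
Let $s\colon M\to Y$ be a real morphism of projective varieties, with $Y$ maximal. Suppose that there are a Zariski open subset $U\supset s(M)$ of $Y$ and a morphism $r\colon U\to M$ with $r\circ s=\id$. Then $M$ is maximal.
\end{prop}
\begin{proof}
Let $\gamma\in H^*(Y\times M)$ be the class of the Zariski closure of the graph of $r$. Its restriction to $U\times M$ is the class of the graph, namely $(r\times\id)^*[\Delta]$. So $(s\times\id)^*\gamma=[\Delta]$, and Lemma \ref{lem:diag} applies.
\end{proof}

\subsection{Torus actions}
\begin{prop}[cf.\ \cite{Du}]\label{prop:torus}
Let $W$ be a real variety with a real action of $\Gm$, so that $\sigma(tw)=\bar t\,\sigma(w)$. Suppose that $\lim_{t\to0}tw$ exists for all $w$, and that the fixed locus $F$ is projective. If $F$ is maximal, then so is $W$.
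\end{prop}
\begin{proof}
It suffices to prove the two outer inequalities in
\[b_*(F(\R))\leq b_*(W(\R))\leq b_*(W)\leq b_*(F).\]
By Bia{\l}ynicki-Birula's theorem (\cite{BB}; see \cite[\S1]{HRV} for this setting), $W$ has a finite filtration by closed subsets whose successive differences are affine bundles, one over each component of $F$. The long exact sequences with compact supports and Poincar\'e duality give $b_*(W)\leq b_*(F)$.

The dihedral groups $\Gamma_j=\mu_{2^j}\rtimes G$ act on $W$, and $\Gamma_j$ has index two in $\Gamma_{j+1}$. So $W^{\Gamma_{j+1}}$ is the fixed locus of an involution of the manifold $W^{\Gamma_j}$, and $b_*(W^{\Gamma_j})$ is non-increasing in $j$ by Theorem \ref{thm:smith}. We have $W^{\Gamma_0}=W(\R)$. The Zariski closed sets $W^{\mu_{2^j}}$ decrease and have intersection $F$, so $W^{\Gamma_j}=F(\R)$ for large $j$.
\end{proof}

\section{Vector bundles on curves}\label{sec:bundles}
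Let $C$ be a maximal curve and $x$ a real point of $C$. Let $Q(n,\ell)$ be the Quot scheme of subsheaves $K\subset\cO_C^{\oplus n}$ of colength $\ell$. It is real and projective, and it is smooth because $\Ext^1(K,\cO_C^{\oplus n}/K)=0$. The universal subsheaf $\mathcal K$ is a real vector bundle on $Q(n,\ell)\times C$.

\begin{lemma}\label{lem:quot}
The variety $Q(n,\ell)$ is maximal.
\end{lemma}
\begin{proof}
Let $\Gm$ act with distinct weights on the summands of $\cO_C^{\oplus n}$. The fixed subsheaves are the sums $\bigoplus_i\cO_C(-D_i)$, so the fixed locus is a disjoint union of products of symmetric powers of $C$. By Proposition \ref{prop:torus} and (L1), it suffices to show that $T=C^{(k)}$ is maximal. This is known \cite{Fr}; here is a direct argument.

The real map $C\to\Pic^k(C)$, $p\mapsto\cO(p+(k-1)x)$, is an isomorphism on $H^1$. The cohomology of a torus is generated by $H^1$, so $\Pic^k(C)$ is maximal by (L3). Let $a\colon T\to\Pic^k(C)$ be the natural map.

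On $T\times T$, let $V$ be the rank $k$ bundle with fiber $H^0(\cO(D)|_{D'})$ at $(D,D')$. The zero scheme of its canonical section is defined by $D'\subset D$, so it is the diagonal, and $[\Delta]=c_k(V)$. The universal divisor $\mathcal D\subset T\times C$ satisfies $\cO(\mathcal D)\cong N\otimes(a\times\id)^*\mathcal P$, where $\mathcal P$ is the Poincar\'e bundle normalized at $x$ and $N=\cO(\mathcal D)|_{T\times\{x\}}$ is real. Hence $V\cong\mathrm{pr}_1^*N\otimes(a\times\id)^*V'$ for a bundle $V'$ on $\Pic^k(C)\times T$. By (L1) and (L2), $c_k(V)\in L(T)\otimes H^*(T)$, and Lemma \ref{lem:diag} applies.
\end{proof}

The next lemma says that, up to a twist, every real family of bundles over a projective base is pulled back from one of these maximal varieties.

\begin{lemma}\label{lem:embed}
Let $M$ be a real projective variety with a real ample line bundle $A$. Let $\cE$ be a real vector bundle on $M\times C$, of constant rank $n>0$ and constant degree along $C$. For every $k\gg0$ there are an integer $\ell$, a real morphism $s\colon M\to Q(n,\ell)$ and a real vector bundle $\cG$ on $Q(n,\ell)\times C$, of constant degree along $C$, such that
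\[(s\times\id)^*\cG\cong\cE\otimes A^{-k}.\]
\end{lemma}
\begin{proof}
Put $m=\dim M$, choose distinct points $x_0,\dots,x_m\in C$, and set
\[\cE_k:=\cE\otimes\bigl(A\boxtimes\cO_C(x)\bigr)^{-k},\qquad \cV:=\cHom(\cE_k,\cO^{\oplus n}),\qquad V:=H^0(\cV).\]
By Serre's theorems, for $k\gg0$ the bundle $\cV$ is globally generated and $V\to\bigoplus_jH^0(\cV|_{M\times\{x_j\}})$ is onto. So for each $p\in M$ the evaluation $V\to\bigoplus_j\cV_{(p,x_j)}$ is onto. It follows that
\[\{(p,u)\in M\times V \mid \det u(p,x_j)=0\text{ for }j=0,\dots,m\}\]
has codimension $m+1$, and its image in $V$ is not Zariski dense. The real points of $V$ are Zariski dense, so we may pick a real $u$ outside this image.

The map $u\colon\cE_k\to\cO^{\oplus n}$ restricts to an injection of sheaves on every curve $\{p\}\times C$. Its cokernel is therefore flat over $M$, of some constant length $\ell$. This defines a real morphism $s\colon M\to Q(n,\ell)$ with $(s\times\id)^*\mathcal K\cong\cE_k$. Take $\cG=\mathcal K\otimes\cO_C(kx)$.
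\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:curves}(i) and (ii)]
Apply Lemma \ref{lem:embed} to a real universal bundle on $M=M_C(n,d)$, and put $Q=Q(n,\ell)$. Let $U\subset Q$ be the open set over which $\cG$ is stable, and let $r\colon U\to M$ be the classifying map. Then $s(M)\subset U$ and $r\circ s=\id$. By Lemma \ref{lem:quot} and Proposition \ref{prop:retract}, $M$ is maximal.

Now let $M$ be a parabolic moduli space, which is smooth and projective since the weights are generic. Apply Lemma \ref{lem:embed} to the bundle underlying a real universal family. Let $Y\to Q$ be the fiber product, over the parabolic points $p$, of the bundles of flags of the given types in $\cG|_{Q\times\{p\}}$. The ring $H^*(Y)$ is generated over $H^*(Q)$ by Chern classes of the tautological bundles, which are real, so $Y$ is maximal. The universal flags lift $s$ to a real morphism $M\to Y$. The classifying map on the open set of parabolically stable points of $Y$ is a retraction, and Proposition \ref{prop:retract} applies again.
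\end{proof}

\section{Higgs bundles on curves}\label{sec:higgs}
A Higgs bundle is a vector bundle $E$ with a map $\phi\colon E\to E\otimes\omega_C$. By \cite{Ni}, the space $W=H_C(n,d)$ is smooth, its tangent space at $(E,\phi)$ is
\begin{equation}\label{eq:tangent}
\mathbb H^1\bigl(\cHom(E,E)\xrightarrow{[\phi,\,\cdot\,]}\cHom(E,E)\otimes\omega_C\bigr),
\end{equation}
and the Hitchin map $W\to\bigoplus_{i=1}^nH^0(\omega_C^{i})$ is proper. The real action $t\cdot(E,\phi)=(E,t\phi)$ covers a linear action with positive weights on the target of this map. So limits as $t\to0$ exist in $W$, and $W^{\Gm}$ is projective.

\begin{proof}[Proof of Theorem \ref{thm:curves}(iii)]
By Proposition \ref{prop:torus}, it suffices to prove that $W^{\Gm}$ is maximal.

\emph{Step 1: the family on the fixed locus} (cf.\ \cite{Si}). Restrict the real universal family $(\cE,\Phi)$ to $W^{\Gm}$. By \S\ref{sub:universal}, applied over $\Gm\times W^{\Gm}$, there is a unique isomorphism $\rho(t)\colon(\cE,\Phi)\to(\cE,t\Phi)$ respecting the trivialization of $\lambda$. By uniqueness, $\rho$ is a real action of $\Gm$ on $\cE$. Its weight spaces are real bundles $\cE_i$ with
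\[\cE=\bigoplus_i\cE_i,\qquad \Phi(\cE_i)\subset\cE_{i+1}\otimes\omega_C.\]
Fixing the ranks and degrees of all the $\cE_i$ divides $W^{\Gm}$ into open and closed real subvarieties. Let $F$ be one of them.

Apply Lemma \ref{lem:embed} to the nonzero $\cE_i$ on $F\times C$, with a common $k$, and replace $\cE$ by $\cE\otimes A^{-k}$. We obtain a real morphism $s\colon F\to Y$ to a product of Quot schemes, and bundles $\cG_i$ on $Y\times C$ with $(s\times\id)^*\cG_i\cong\cE_i$. The variety $Y$ is maximal by Lemma \ref{lem:quot} and (L1).

\emph{Step 2: the diagonal of $F$.} On $F\times F\times C$, denote by $(\cE,\Phi)$ and $(\cE',\Phi')$ the families coming from the first and second factors. With $\pi$ the projection along $C$, put
\[R:=\mathbf{R}\pi_*\Bigl[\bigoplus_i\cHom(\cE_i,\cE'_i)\xrightarrow{f\mapsto\Phi'f-f\Phi}\bigoplus_i\cHom(\cE_i,\cE'_{i+1})\otimes\omega_C\Bigr],\]
the two terms being in degrees $0$ and $1$. This complex is perfect and commutes with base change. Its rank is constant by Riemann--Roch; call it $1-m$.

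At a point $z=(E,E')$, the space $H^0(R_z)$ consists of the morphisms of Higgs bundles $E\to E'$ that preserve the weights. By Serre duality, $H^2(R_z)^\vee$ consists of the morphisms of Higgs bundles $E'\to E$ that send each $E'_{i+1}$ to $E_i$. Since $\rk E_i=\rk E_i'$ for all $i$, such a morphism kills the nonzero summand of $E'$ of lowest weight. It is thus not an isomorphism, and by stability it is zero. So $H^2(R_z)=0$.

For $z\in\Delta$, the space $H^1(R_z)$ is the $\Gm$-invariant part of \eqref{eq:tangent}, that is, the tangent space of $F$. As $\dim H^0(R_z)=1$, the variety $F$ has pure dimension $m$. Lemma \ref{lem:porteous} and the paragraph after it now give $[\Delta]=c_m(-R)$.

\emph{Step 3: conclusion.} The class of $R$ in K-theory does not involve the Higgs fields:
\[[R]=(s\times\id)^*\sum_i\pi_!\Bigl([\cG_i^\vee]\cdot\bigl([\cE'_i]-[\cE'_{i+1}\otimes\omega_C]\bigr)\Bigr),\]
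where the sum is a class on $Y\times F$. So $[\Delta]$ is pulled back from $Y\times F$, and $F$ is maximal by Lemma \ref{lem:diag}.
\end{proof}

\begin{proof}[Proof of the converse in Theorem \ref{thm:curves}]
We now assume only that $C$ has a real point $x$. The map $\det\colon M_C(n,d)\to\Pic^d(C)$ is a fiber bundle, since it is equivariant for the action of $\Pic^0(C)$ by tensor product, and the induced action on the base is transitive. Its fibers are connected: after twisting to make $d$ large, every stable bundle of determinant $\Lambda$ is an extension of $\Lambda$ by $\cO^{\oplus(n-1)}$, so a fiber is the image of a Zariski open subset of a vector space. Hence $\det^*$ is injective on $H^1$. The same is true for $\det\colon H_C(n,d)\to\Pic^d(C)$, by restriction to the locus $\phi=0$.

If either moduli space is maximal, $G$ acts trivially on its cohomology, and therefore on $H^1(\Pic^d(C))\cong H^1(C)$. So $H^1(C)\subset L(C)$ by (L3). Finally, $H^2(C)$ is generated by $c_1(\cO(x))\in L(C)$. Thus $C$ is maximal.
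\end{proof}

\section{Hilbert schemes of points on surfaces}\label{sec:hilb}
We shall see that every surface in Theorem \ref{thm:surfaces} satisfies
\begin{equation}\tag{$*$}\label{eq:star}
S(\R)\neq\emptyset,\qquad H^1(S,\FF)=0,\qquad \sigma^*=-\id\text{ on }H^2(S,\Q).
\end{equation}
Since $\sigma^*$ exchanges $H^{2,0}$ and $H^{0,2}$, condition \eqref{eq:star} implies $p_g=q=0$. In particular, $c_1$ identifies the Picard group of the complex surface with $H^2(S,\Z)$. A subscript $(2)$ will denote the result of inverting all odd integers.

\begin{lemma}\label{lem:basis}
Assume \eqref{eq:star}. Then $\KU^1(S)_{(2)}=0$, and $\KU^0(S)_{(2)}$ has a basis of virtual real vector bundles $x_i$ such that the matrix $(\chi(x_ix_j))$ is invertible over $\Z_{(2)}$. If $H_1(S,\Z)=0$, the same holds over $\Z$.
\end{lemma}
\begin{proof}
The group $H_1(S,\Z)$ has odd order $N$, and so do $H^3(S,\Z)$ and the torsion of $H^2(S,\Z)$. Conjugation of line bundles acts on $H^2(S,\Z)$ as $-\sigma^*$, which is the identity modulo torsion. So the $N$-th power of any line bundle is isomorphic to its conjugate. It is then real, as one sees by normalizing the isomorphism at a real point $x$.

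Choose line bundles $\Lambda_i$ giving a basis of $H^2(S,\Z)$ modulo torsion. By the Atiyah--Hirzebruch spectral sequence, once $N$ is inverted, $\KU^1(S)$ vanishes and
\[1,\qquad [\Lambda_i^N]-1,\qquad [\cO_x]\]
form a basis of $\KU^0(S)$. In this basis the pairing is block anti-triangular, with anti-diagonal blocks $1$, $(N^2\Lambda_i\cdot\Lambda_j)$ and $1$. By Poincar\'e duality it is invertible over $\Z[1/N]$.
\end{proof}

\begin{prop}\label{prop:surface}
Assume \eqref{eq:star}. Let $M$ be the moduli space of stable sheaves on $S$ of a given class in $\KU^0(S)$. Suppose that $M$ is real and projective, that it has a real universal family $\cE$, and that $\Ext^2(E,E')=0$ for all $E,E'\in M$. Then $M$ is maximal.
\end{prop}
\begin{proof}
By deformation theory, $M$ is smooth of pure dimension $m=1-\chi(E,E)$. Let $\pi$ denote projections along $S$, and let $\cE,\cE'$ be the two families on $M\times M\times S$. Lemma \ref{lem:porteous} applies to $R=\mathbf{R}\pi_*\mathbf{R}\cHom(\cE,\cE')$ and gives $[\Delta]=c_m(-R)$.

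We compute $[R]$ in topological K-theory, using that the map from algebraic K-theory commutes with push-forwards \cite{BFM}. By Lemma \ref{lem:basis} and the K\"unneth theorem \cite{AtKu}, we have $\KU^0(M\times S)_{(2)}=\KU^0(M)_{(2)}\otimes\KU^0(S)_{(2)}$. Write $[\cE]^\vee=\sum_ie_i\boxtimes x_i$. Then
\[\pi_!([\cE]^\vee x_j)=\sum_i\chi(x_ix_j)\,e_i,\qquad\qquad [R]=\sum_ie_i\boxtimes\pi_!(x_i[\cE]).\]
The left side of the first formula is a virtual real vector bundle. So each $e_i$ is a $\Z_{(2)}$-linear combination of real vector bundles. By the second formula, some odd multiple $N[R]$ is an integral combination of classes $V\boxtimes V'$ with $V$ real.

By (L2) and the formula for the Chern classes of a tensor product, $c(-R)^N$ lies in the ring $L(M)\otimes H^*(M)$. The multiplicative group $1+H^{>0}(M\times M)$ is a finite $2$-group, so $c(-R)$ is a power of $c(-R)^N$ and lies in the same ring. Lemma \ref{lem:diag} concludes the proof.
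\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}(i)]
Put $b=\dim H^2(S,\Q)$. As $H^1(S,\FF)=0$, we have $b_*(S)=2+b$. The closed connected surface $S(\R)$ has the same total Betti number, so its Euler characteristic is $2-b$. The Lefschetz formula gives
\[2-b=2+\operatorname{tr}\bigl(\sigma^*\mid H^2(S,\Q)\bigr).\]
The involution $\sigma^*$ is therefore $-\id$ on $H^2(S,\Q)$, and \eqref{eq:star} holds (cf.\ \cite[Proposition 4.4]{Fu}).

Since $c_1$ is injective on $\Pic(S)$, taking ideal sheaves identifies $S^{[n]}$ with the moduli space of stable sheaves of class $[\cO_S]-n[\cO_x]$ \cite[Example 4.3.6]{HL}. The universal ideal sheaf is real. For two ideals $I,I'$ of finite colength, Serre duality and passage to double duals give
\[\Ext^2(I,I')^\vee=\Hom(I',I\otimes K_S)\subset H^0(S,K_S)=0.\]
So Proposition \ref{prop:surface} applies.
\end{proof}

\section{Sheaves on Poisson surfaces}\label{sec:poisson}

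\begin{lemma}\label{lem:poisson}
Let $S$ be as in Theorem \ref{thm:surfaces}(ii). Then $S$ satisfies \eqref{eq:star}, $H_1(S,\Z)=0$, and $K_S\cdot h<0$.
\end{lemma}
\begin{proof}
We first show that $S(\R)\neq\emptyset$, that $\sigma^*=-\id$ on $H^2(S,\Q)$, and that $p_g=q=0$. Under the hypotheses of Theorem \ref{thm:surfaces}(i) this was done above, so let $S$ be K-maximal.

The integral first Chern class of an element of $\KR^0$ is anti-invariant, and every element of $H^2(S,\Z)$ is the first Chern class of an element of $\KU^0(S)$. So $\sigma^*=-\id$ on $H^2(S,\Z)$, and $p_g=0$. The groups $\KR^1(S)$ and $\KU^1(S)$ are the reduced groups $\KR^0$ and $\KU^0$ of $S_+\wedge\mathbb S^1$, where $G$ acts on the circle by a reflection \cite{AtKR}. The same argument on this space shows that $\sigma^*=\id$ on $H^1(S,\Z)$. As $\sigma^*$ exchanges $H^{1,0}$ and $H^{0,1}$, we get $q=0$.

The second Chern class of the skyscraper sheaf at a complex point generates $H^4(S)$, and it lies in $L(S)$ by K-maximality and (L2). If $S(\R)$ were empty, $H^4_G(S)\to H^4(S)$ would be the pullback along the double cover $S\to S/G$, which is zero in top degree. So $S(\R)\neq\emptyset$.

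Finally, $-K_S$ is effective, and it is nontrivial since $p_g=0$. Hence $K_S\cdot h<0$ and $H^0(S,2K_S)=0$. By Castelnuovo's criterion $S$ is rational over $\C$, so it is simply connected.
\end{proof}

\begin{proof}[Proof of Theorem \ref{thm:surfaces}(ii) and (iii)]
By Lemmas \ref{lem:poisson} and \ref{lem:basis}, every element of $\KU^0(S)$ is a virtual real vector bundle, and the pairing $\chi(xy)$ is unimodular. In particular conjugation preserves $v$, so the projective moduli space $M=M_h(S,v)$ is real. As $v$ is primitive, there is a real $y$ with $\chi(vy)=1$, and \S\ref{sub:universal} provides a real universal family. Any two sheaves $E,E'\in M$ are slope-semistable of equal slope. Since $K_S\cdot h<0$,
\[\Ext^2(E,E')^\vee=\Hom(E',E\otimes K_S)=0.\]
Proposition \ref{prop:surface} now gives (ii).

The plane is Poisson and satisfies the hypotheses of (i). The invariants $(r,c_1,\chi)$ identify $\KU^0(\PP^2)$ with $\Z^3$, and $\chi=r+c_1+\frac{c_1(c_1+1)}2-c_2$. So the hypothesis of (iii) says that $v$ is primitive. A subsheaf with the same reduced Hilbert polynomial has class proportional to $v$, so semistable sheaves of class $v$ are stable. Thus (iii) follows from (ii).
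\end{proof}

\end{document}
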